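\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BBn}{\mathbb{B}^n}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dint}{\textup{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bfseries Gaussian deviation between\\ arbitrary convex sets and polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of half-spaces needed to approximate an arbitrary convex set in $\RR^n$ up to Gaussian measure $\eps$ is studied. Its logarithm is shown to be of exact order $n\log(1/\eps)$ in the worst case. For a small fixed accuracy the answer is thus $2^{\Theta(n)}$, which closes the gap between the bounds $2^{\Omega(\sqrt n)}$ and $2^{O(n\log n)}$ of De, Nadimpalli and Servedio. The upper bound rests on an arbitrarily positioned random polyhedron whose facets are balanced individually. The same construction gives a new bound for the volume deviation of general convex bodies.
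\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

How well a polytope of given complexity can approximate a convex body is an old question of convex geometry, and in high dimensions the answer depends strongly on where the polytope may be placed. Ludwig, Sch\"utt and Werner \cite{LSW} discovered that a random polytope inscribed in a ball gains a factor of dimension if it is compared with a slightly smaller ball, whose volume equals the expected volume of the polytope. A counterpart for facets is due to Kur \cite{Kur}, and the optimal order for vertices has recently been found by Gorodzha, Hoehner and Kur \cite{GHK}. The method was carried over to bodies of class $C_+^2$ in \cite{GW} for the volume deviation, and by Grote, Th\"ale and Werner \cite{GTW} for the surface area deviation. Two choices work together in \cite{GTW}. A dilation, fixed by an equality of expectations, removes the systematic part of the error, and the density of the random points is adapted to the curvature in such a way that this one dilation suits the whole boundary. The resulting bound needs smoothness, and holds beyond a threshold which depends on the body.

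De, Nadimpalli and Servedio \cite{DNS} initiated the systematic study of a problem in which neither smoothness nor such a threshold is available. Motivated by complexity and learning theory, they asked how many half-spaces are needed to approximate a convex set in $\RR^n$ with respect to the standard Gaussian measure. They proved that $(n/\eps)^{O(n)}$ half-spaces always give accuracy $\eps$, and that at constant accuracy the ball of measure $1/2$ needs $2^{\Theta(\sqrt n)}$ of them; see also the discussion in \cite{HK}. For the logarithm of the worst case this leaves the whole range between $\sqrt n$ and $n\log n$, and we know of no later improvement at either end. The goal of this paper is to determine the correct order. For the upper bound we develop a version of the balancing idea of \cite{LSW,GTW} which makes no reference to curvature. For the lower bound we construct a convex body which is much harder to approximate than the ball.

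\subsection{Results}

Let $\gamma_n$ be the standard Gaussian measure on $\RR^n$, $n\ge2$. For convex sets $K,L\subset\RR^n$ we define the Gaussian deviation and the volume deviation by
$$
\Delta_\gamma(K,L):=\gamma_n(K\triangle L)\qquad\text{and}\qquad\Delta_v(K,L):=\vol(K\triangle L),
$$
where $\triangle$ is the symmetric difference. Let $N(n,\eps)$ be the least $N$ such that for every convex set $K\subset\RR^n$ there is an intersection $P$ of at most $N$ closed half-spaces with $\Delta_\gamma(K,P)\le\eps$. No inclusion between $K$ and $P$ is required.

\begin{thm}\label{thm:upper}
There is an absolute constant $a\in(0,\infty)$ such that, for all $n\ge2$ and $\eps\in(0,1)$,
$$
N(n,\eps)\le\Big(\frac a\eps\Big)^{\frac{n+5}{2}}.
$$
\end{thm}

\begin{thm}\label{thm:lower}
There are absolute constants $c,\eps_0,n_0\in(0,\infty)$ with the following property. For all $n\ge n_0$ and $\eps\in(0,\eps_0]$ there is a convex body $K\subset\RR^n$ such that every intersection $P$ of $N$ closed half-spaces with $\Delta_\gamma(K,P)\le\eps$ satisfies
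$$
N\ge\Big(\frac1\eps\Big)^{cn}.
$$
\end{thm}

Together, the two theorems show that $\log N(n,\eps)$ lies between two absolute multiples of $n\log(1/\eps)$, uniformly in $n\ge n_0$ and $\eps\le\eps_0$. In particular,
$$
N(n,\eps)=2^{\Theta(n)}\qquad\text{for every fixed }\eps\le\eps_0,
$$
so that neither of the two bounds from \cite{DNS} gives the true order. Theorem \ref{thm:upper} can also be read as the estimate $\Delta_\gamma(K,P)\le a\,N^{-2/(n+5)}$, which holds for every convex set and every $N$, and in which no factor depending on the dimension appears.

Our construction is not tied to the Gaussian measure, and for the volume it gives the following.

\begin{thm}\label{thm:volume}
Let $K\subset\RR^n$, $n\ge2$, be a convex body and $\eps\in(0,1)$. Then there is a polytope $P$ with at most $(a\sqrt n/\eps)^{(n+9)/2}$ facets such that $\Delta_v(K,P)\le\eps\vol(K)$, where $a\in(0,\infty)$ is an absolute constant.
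\end{thm}

For comparison, the theorem of Nasz\'odi, Nazarov and Ryabogin \cite{NNR} yields, by polarity, a circumscribed polytope with $(an/\eps)^{(n-1)/2}$ facets and the same error. For $\eps\ge e^{-n}$, say, Theorem \ref{thm:volume} replaces the factor $n^{n/2}$ in this bound by $n^{n/4}$, for every convex body.

\begin{remark}
For fixed $n$ the ball needs at least a multiple of $\eps^{-(n-1)/2}$ half-spaces as $\eps\to0$, see \cite{Ludwig}. Hence the exponent in Theorem \ref{thm:upper} cannot be lowered by more than $3$. On the other hand, the constants $c$ and $\eps_0$ which we obtain in Theorem \ref{thm:lower} are small, and we do not determine their best values.
\end{remark}

Let us describe the two arguments. We write $K$ as a sublevel set of a maximum of linear functions, and replace the maximum by a soft maximum whose temperature is raised gradually. During this process each facet is shifted at exactly the speed which makes its expected displacement vanish. This takes the place of the dilation in \cite{GTW}, and what remains of the error is the fluctuation of the logarithm of a log-concave density, which is of order $\sqrt n$ rather than $n$. The masses of the softened facets then serve as the density from which a few facets are drawn. The body in Theorem \ref{thm:lower} has parallel sections which are almost cylinders, with axes that turn from one section to the next. The corresponding sections of a polyhedron all have the same normals, and a small set of normals cannot fit all these axes.

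Section \ref{sec:aux} collects our tools and contains an estimate for exponential tilts of a log-concave function. Theorems \ref{thm:upper} and \ref{thm:volume} are proved in Section \ref{sec:upper}, and Theorem \ref{thm:lower} in Section \ref{sec:lower}.

\section{Auxiliary results}\label{sec:aux}

We write $\BBn$ for the Euclidean unit ball and $\kappa_n\le(2\pi e/n)^{n/2}$ for its volume, and $h_C$ and $C^\circ$ for the support function and the polar of a convex set $C$. The letters $a$ and $c$ stand for positive absolute constants, which need not be the same at each appearance.

\subsection{Tools from convex geometry and probability}

We use the inequalities of Blaschke--Santal\'o, Bourgain--Milman, Rogers--Shephard and Milman--Pajor, all of which can be found in \cite{AGM}.

\begin{prop}\label{prop:convex}
Let $C\subset\RR^n$ be a convex body.
\begin{itemize}
\item[(i)] There is an interior point $z$ of $C$, the Santal\'o point, such that $(C-z)^\circ$ has its centroid at the origin and $\vol(C)\vol((C-z)^\circ)\le\kappa_n^2$.
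\item[(ii)] If $C=-C$, then $\vol(C)\vol(C^\circ)\ge(c/n)^n$.
\item[(iii)] It holds that $\vol(C-C)\le4^n\vol(C)$.
\item[(iv)] If $C$ has its centroid at the origin, then $\vol(C\cap(-C))\ge2^{-n}\vol(C)$.
\end{itemize}
\end{prop}

The next statement is obtained by integrating the bound $\PP(|\log\rho(X)-\EE\log\rho(X)|\ge s\sqrt n)\le2e^{-cs}$, $s>0$, of Bobkov and Madiman \cite[Theorem 1.1]{BM}.

\begin{prop}\label{prop:BM}
If $X$ has a log-concave density $\rho$ on $\RR^n$, then for all $p\ge1$,
$$
\big(\EE|\log\rho(X)-\EE\log\rho(X)|^p\big)^{1/p}\le a\,p\sqrt n.
$$
\end{prop}

We also need Fernique's integrability theorem and the Sudakov--Fernique inequality, see \cite[Chapter 3]{LT}.

\begin{prop}\label{prop:gauss}
\begin{itemize}
\item[(i)] There is an absolute constant $a_0\ge1$ such that $\EE\|Z\|\le a_0$ whenever $Z$ is a centred Gaussian vector and $\|\cdot\|$ is a seminorm with $\PP(\|Z\|\le1)\ge3/4$.
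\item[(ii)] If $(Z_i)$ and $(Z_i')$ are finite centred Gaussian families with $\EE(Z_i-Z_j)^2\ge\EE(Z_i'-Z_j')^2$ for all $i,j$, then $\EE\max_iZ_i\ge\EE\max_iZ_i'$.
\end{itemize}
\end{prop}

\subsection{A bound for exponential tilts}

The following lemma will control the number of facets. It is a functional form of the principle that caps can be counted by means of a volume product, compare \cite{NNR,AFM}. The integral in \eqref{eq:bergman} below is essentially a Bergman kernel, whose relation to the Bourgain--Milman inequality is known from \cite{Nazarov,Berndtsson}.

\begin{lem}\label{lem:tilt}
Let $V:\RR^n\to\RR$ be convex and let $\Omega$ be a convex body with $V(x+y)\le V(x)+h_\Omega(y)$ for all $x,y$. Let $\Xi$ be the set of all $\xi\in\RR^n$ for which $e^{\langle\xi,\cdot\rangle-V}$ is integrable, and let $\rho_\xi$ be the probability density proportional to this function. Then, for any $\xi_1,\dots,\xi_k\in\Xi$,
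$$
\int_{\RR^n}\max_{j\le k}\rho_{\xi_j}(x)^2\,\dint x\le a^n\vol(\Omega).
$$
\end{lem}
\begin{proof}
If $\xi\notin\Omega$, there is $y$ with $\langle\xi,y\rangle>h_\Omega(y)$, and then $e^{\langle\xi,\cdot\rangle-V}$ increases along every line with direction $y$. Thus $\Xi\subset\Omega$. By Fubini's theorem it therefore suffices to show that, for all $x\in\RR^n$ and $\xi\in\Xi$,
\begin{equation}\label{eq:bergman}
\int_\Xi\rho_\eta(x)\,\dint\eta\ge c^n\rho_\xi(x)^2.
\end{equation}
Let $\eta_0$ be a subgradient of $V$ at $x$, and put
$$
\varphi(y):=V(x+y)-V(x)-\langle\eta_0,y\rangle,\qquad S:=\{\varphi\le n\},\qquad M:=S\cap(-S).
$$
For $y\in M$ we have $\sqrt{\rho_\xi(x+y)\rho_\xi(x-y)}\ge e^{-n}\rho_\xi(x)$. Integration over $M$ gives $\vol(M)\le e^n/\rho_\xi(x)$, so that $M$ is a convex body. Since $M^\circ=\conv(S^\circ\cup(-S^\circ))\subset S^\circ-S^\circ$, parts (ii) and (iii) of Proposition \ref{prop:convex} yield
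\begin{equation}\label{eq:polar}
\vol(nS^\circ)\ge c^n\rho_\xi(x).
\end{equation}
Let $\zeta\in nS^\circ$. Then $\langle\zeta,y\rangle-\varphi(y)\le n$ for all $y$. This is clear for $y\in S$. Otherwise $\varphi(y/\lambda)=n$ for some $\lambda>1$, and $\langle\zeta,y\rangle\le\lambda n\le\varphi(y)$ by convexity. For $\eta:=(\xi+\eta_0+\zeta)/2$ it follows, using the log-concavity of $\rho_\xi$, that
$$
\int e^{\langle\eta,y\rangle-V(x+y)+V(x)}\,\dint y\le e^{n/2}\int\sqrt{\frac{\rho_\xi(x+y)}{\rho_\xi(x)}}\,\dint y\le e^{n/2}\int\frac{\rho_\xi(x+y/2)}{\rho_\xi(x)}\,\dint y=\frac{(2\sqrt e)^n}{\rho_\xi(x)}.
$$
Hence $\eta\in\Xi$, and the left-hand side equals $1/\rho_\eta(x)$. So $\rho_\eta(x)\ge c^n\rho_\xi(x)$ on a translate of $\frac n2S^\circ$, and \eqref{eq:bergman} follows from \eqref{eq:polar}.
\end{proof}

\section{Proofs of Theorem \ref{thm:upper} and Theorem \ref{thm:volume}}\label{sec:upper}

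\subsection{Preliminaries}

Both theorems will be derived from a statement about convex functions. Let $\mu$ be a probability measure with density $\rho=e^{-\psi}$, where $\psi:\RR^n\to\RR$ is convex, and let $T$ be a convex body with
$$
\psi(x+y)\le\psi(x)+h_T(y),\qquad x,y\in\RR^n.
$$
Further, let $Q=\conv\{w_1,\dots,w_k\}$ be a polytope and $f:=h_Q=\max_j\langle w_j,\cdot\rangle$.

\begin{prop}\label{prop:main}
For all $t,N>0$ there are random affine functions $\ell_1,\dots,\ell_k$ and a random set $I\subset\{1,\dots,k\}$ such that the following holds for $\tilde\ell:=\max_{j\le k}\ell_j$, $\ell:=\max_{j\in I}\ell_j$ and $\cE:=\{x:\ell(x)\ne\tilde\ell(x)\}$, where $\max\emptyset=-\infty$.
\begin{itemize}
\item[(i)] $\EE\,\#I\le N$.
\item[(ii)] $\EE\int|\tilde\ell-f|^p\,\dint\mu\le(a\,p\sqrt n\,t)^p$ for all $p\ge1$.
\item[(iii)] $\displaystyle\big(\EE\,\mu(\cE)\big)^3\le\frac{a^n\vol(t^{-1}Q+T)}{N^2\,\|\rho\|_\infty}$.
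\end{itemize}
\end{prop}

For a temperature $\tau>0$ and offsets $b\in\RR^k$ we define
$$
\Lambda_{\tau,b}(x):=\tau\log\sum_{j=1}^ke^{(\langle w_j,x\rangle-b_j)/\tau},\qquad p_j(x):=e^{(\langle w_j,x\rangle-b_j-\Lambda_{\tau,b}(x))/\tau}.
$$
The function $\Lambda_{\tau,b}$ is convex, the $p_j$ are log-concave, and $\sum_jp_j=1$. We put
$$
q_j:=\int p_j\,\dint\mu\qquad\text{and}\qquad\rho_j:=\frac{p_j\,\rho}{q_j}.
$$
The log-concave probability density $\rho_j$ plays the role of the $j$th facet, and $q_j$ that of its size.

\subsection{The balancing of the facets}

\begin{lem}\label{lem:balance}
For every $t>0$ there is $b\in\RR^k$ such that $\|\Lambda_{t,b}-f\|_{L^p(\mu)}\le a\,p\sqrt n\,t$ for all $p\ge1$.
\end{lem}
\begin{proof}
Put $t_0:=t/(1+\log k)$, so that $0\le\Lambda_{t_0,0}-f\le t_0\log k\le t$. On $[t_0,t]$ we let the offsets evolve according to
\begin{equation}\label{eq:ode}
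b_j'(\tau)=-\int\rho_j(x)\log p_j(x)\,\dint x,\qquad b(t_0)=0,
\end{equation}
where $p_j$ and $\rho_j$ are evaluated at $(\tau,b(\tau))$. The function $\log p_j$ and its first derivatives in $(\tau,b)$ grow at most linearly in $x$, locally uniformly in $(\tau,b)$. Hence the right-hand side of \eqref{eq:ode} is a $C^1$ function of $(\tau,b)$. It is non-negative, and by two applications of Jensen's inequality it is at most
$$
-\log q_j\le-\int\log p_j\,\dint\mu\le\log k+\frac2{t_0}\Big(\max_i|b_i|+\max_i|w_i|\int|x|\,\mu(\dint x)\Big).
$$
This is linear in $b$, so the solution exists on all of $[t_0,t]$. Along it,
$$
\frac{\dint}{\dint\tau}\Lambda_{\tau,b(\tau)}(x)=-\sum_{j=1}^kp_j(x)\big(\log p_j(x)+b_j'(\tau)\big).
$$
Fix $\tau$. Let $X$ have distribution $\mu$, and let $J$ be a random index with $\PP(J=j\mid X)=p_j(X)$. Given $J=j$, the vector $X$ has density $\rho_j$. By \eqref{eq:ode}, the derivative above, evaluated at $X$, equals $-\EE[Y\mid X]$ with
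$$
Y:=\log p_J(X)-\EE[\log p_J(X)\mid J].
$$
Since $\log p_j=\log\rho_j-\log\rho+\log q_j$, we have
$$
Y=\big(\log\rho_J(X)-\EE[\log\rho_J(X)\mid J]\big)-\big(\log\rho(X)-\EE[\log\rho(X)\mid J]\big).
$$
The $L^p$-norm of the first term is at most $ap\sqrt n$ by Proposition \ref{prop:BM}, applied conditionally on $J$. That of the second term is at most twice the $L^p$-norm of $\log\rho(X)-\EE\log\rho(X)$, to which the same proposition applies. Consequently the derivative has $L^p(\mu)$-norm at most $ap\sqrt n$. Integration over $[t_0,t]$ and Minkowski's inequality prove the claim with $b=b(t)$.
\end{proof}

\subsection{The probabilistic construction}

We now select the facets by a race of exponential variables, a device familiar from channel simulation, see \cite{LE}.

\begin{proof}[Proof of Proposition \ref{prop:main}]
Take $b$ from Lemma \ref{lem:balance}, write $\Lambda:=\Lambda_{t,b}$, and let $p_j,q_j,\rho_j$ refer to $(t,b)$. With independent standard exponential variables $E_1,\dots,E_k$ we define
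$$
\ell_j(x):=\langle w_j,x\rangle-b_j-t\log E_j\qquad\text{and}\qquad I:=\{j:E_j\le Nq_j\}.
$$
Then $\EE\,\#I\le N\sum_jq_j=N$, which is (i). Moreover,
$$
\tilde\ell(x)=\Lambda(x)-t\log W(x),\qquad\text{where}\quad W(x):=\min_j\frac{E_j}{p_j(x)}.
$$
For each $x$ the variable $W(x)$ is standard exponential, because $\sum_jp_j(x)=1$. Thus $\EE|\log W(x)|^p\le(ap)^p$, and (ii) follows from Lemma \ref{lem:balance}.

For (iii) put $\rho_*:=\max_j\rho_j$. If $x\in\cE$, then an index $j$ attaining $W(x)$ does not belong to $I$, and so
$$
N<\frac{E_j}{q_j}=\frac{W(x)\,p_j(x)}{q_j}\le W(x)\,\frac{\rho_*(x)}{\rho(x)}.
$$
Since $\EE W(x)^{2/3}\le1$, the inequalities of Markov and H\"older give
$$
\EE\,\mu(\cE)\le N^{-2/3}\int\rho_*^{2/3}\rho^{1/3}\,\dint x\le N^{-2/3}\Big(\int\rho_*^2\,\dint x\Big)^{1/3}\Big(\int\sqrt\rho\,\dint x\Big)^{2/3}.
$$
The density $\rho_j$ is proportional to $e^{\langle w_j/t,\cdot\rangle-V}$ with $V:=\Lambda/t+\psi$, and $V$ satisfies the assumption of Lemma \ref{lem:tilt} with $\Omega=t^{-1}Q+T$. Hence $\int\rho_*^2\,\dint x\le a^n\vol(t^{-1}Q+T)$. Finally, integrating $\sqrt{\rho(x)\rho(y)}\le\rho((x+y)/2)$ over $x$ shows that $\int\sqrt\rho\,\dint x\le2^n\|\rho\|_\infty^{-1/2}$. This proves (iii).
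\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:upper}}

It is enough to achieve the error $a\eps$ with $a^n\eps^{-(n+5)/2}$ half-spaces, since $\eps$ can then be rescaled. If $\gamma_n(K)\le\eps$ we take $P=\emptyset$, so we assume that $\gamma_n(K)>\eps$. Put $R:=2\sqrt{n+\log(1/\eps)}$ and note that
\begin{equation}\label{eq:R}
R^n\le(4n)^{n/2}\eps^{-1/2}\qquad\text{and}\qquad\gamma_n(\RR^n\setminus R\BBn)\le2^{n/2}e^{-R^2/4}\le\eps/3.
\end{equation}
We may thus choose a polytope $K_0\subset K\cap R\BBn$ with $\gamma_n(K\setminus K_0)\le\eps/2$. Its volume is at least $(2\pi)^{n/2}\eps/2\ge\eps$. Let $z$ be its Santal\'o point, $C:=K_0-z$ and $Q:=C^\circ$. Then
\begin{equation}\label{eq:Q}
|z|\le R,\qquad\BBn\subset2RQ,\qquad\vol(Q)\le\kappa_n^2/\eps,
\end{equation}
and $f=h_Q$ satisfies $\{f\le s\}=sC$ for $s>0$.

We shall approximate a dilate of $C$ and scale back at the end. For this we need a measure which dominates all the relevant dilates of the Gaussian measure. After a rotation, $z=|z|e_1$. Write $x=(x_1,x')\in\RR\times\RR^d$ with $d=n-1$, and let $\mu$ have the probability density
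$$
\rho(x):=\frac12e^{-|x_1+|z||}\cdot\frac{d^{d/2}}{d!\,\kappa_d}\,e^{-\sqrt d\,|x'|}.
$$
The function $-\log\rho$ is convex and $\sqrt n$-Lipschitz, so we can take $T=\sqrt n\,\BBn$. Let $G$ be a standard Gaussian vector and let $\nu_s$ be the distribution of $s(G-z)$. We claim that
\begin{equation}\label{eq:dominate}
\nu_s\le a\,\mu\qquad\text{for all }s\in[1,1+1/R].
\end{equation}
Indeed, under $\nu_s$ the variable $x_1+|z|$ is Gaussian with mean in $[-1,0]$ and variance in $[1,4]$, so its density is at most $ae^{-|\cdot|}$. The density of the independent vector $x'$ is
$$
(2\pi s^2)^{-d/2}e^{-|x'|^2/(2s^2)}\le\big(s^{-2}e^{s^2-1}\big)^{d/2}\Big(\frac e{2\pi}\Big)^{d/2}e^{-\sqrt d\,|x'|}.
$$
The first factor on the right is at most $e^{d(s-1)^2}\le e^{1/4}$, and the second is at most $a\,d^{d/2}/(d!\,\kappa_d)$ by Stirling's formula. This proves \eqref{eq:dominate}, and shows also that $\|\rho\|_\infty\ge c^n$.

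Now take $t:=\eps/(R\sqrt n)$. By \eqref{eq:Q} we have $t^{-1}Q+T\subset3t^{-1}Q$, and with \eqref{eq:R} we get
$$
\vol(t^{-1}Q+T)\le\Big(\frac{3R\sqrt n}{\eps}\Big)^n\frac{\kappa_n^2}{\eps}\le a^n\eps^{-n-3/2}.
$$
So for $N=a^n\eps^{-(n+5)/2}$, with $a$ large enough, Proposition \ref{prop:main} gives $\EE\,\mu(\cE)\le\eps$. By Markov's inequality there is a realization with
$$
\#I\le4N,\qquad\int|\tilde\ell-f|\,\dint\mu\le\frac{a\eps}R,\qquad\mu(\cE)\le4\eps.
$$
By Fubini's theorem,
$$
\int_1^{1+1/R}\mu\big(\{\tilde\ell\le s\}\triangle sC\big)\,\dint s\le\int|\tilde\ell-f|\,\dint\mu\le\frac{a\eps}R.
$$
Hence there is $s\in[1,1+1/R]$ with $\mu(\{\ell\le s\}\triangle sC)\le a\eps$. The set $P:=z+s^{-1}\{\ell\le s\}$ is an intersection of at most $4N$ half-spaces, and by \eqref{eq:dominate},
$$
\Delta_\gamma(K,P)\le\frac\eps2+\gamma_n(P\triangle K_0)=\frac\eps2+\nu_s\big(\{\ell\le s\}\triangle sC\big)\le a\eps.
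$$
This proves Theorem \ref{thm:upper}.\hfill$\Box$

\subsection{Completion of the proof of Theorem \ref{thm:volume}}

Again it suffices to reach the error $a\eps\vol(K)$ for $\eps$ below an absolute constant. We may assume that $K$ is a polytope with Santal\'o point at the origin. Put $Q:=K^\circ$ and $\rho:=e^{-nf}/Z$, where $f=h_Q$ and $Z=n!\,n^{-n}\vol(K)\le\vol(K)$. With $T:=nQ$ and $t:=\eps n^{-3/2}$, Proposition \ref{prop:convex}(i) gives
$$
\frac{\vol(t^{-1}Q+T)}{\|\rho\|_\infty}\le\Big(\frac2t\Big)^n\kappa_n^2\le\Big(\frac{a\sqrt n}\eps\Big)^n.
$$
We apply Proposition \ref{prop:main} with $N=(a\sqrt n/\eps)^{(n+9)/2}$ and $a$ large. Summing the moments in part (ii) and using Markov's inequality, we find a realization with
\begin{equation}\label{eq:real}
\#I\le4N,\qquad\int\big(e^{n|\tilde\ell-f|}-1\big)\,\dint\mu\le a\eps,\qquad\mu(\cE)\le16^{-n}\eps^3.
\end{equation}

On $\cE$ we need a crude substitute for $\ell$. Let $D:=Q\cap(-Q)$, and choose a maximal set $A\subset Q$ for which the bodies $w+D/4$, $w\in A$, have disjoint interiors. They lie in $\frac54Q$, so $\#A\le10^n$ by Proposition \ref{prop:convex}(iv). By maximality $Q\subset A+Q/2$, and hence $f_0:=\max_{w\in A}\langle w,\cdot\rangle$ satisfies $f/2\le f_0\le f$. Put $g:=\max\{\ell,f_0\}$. Outside $\cE$ we have $|g-f|\le|\tilde\ell-f|$, while on $\cE$ we use that $|e^{-ng}-e^{-nf}|\le e^{-nf/2}$. As $\int e^{3nf/4}\,\dint\mu=4^n$, H\"older's inequality and \eqref{eq:real} give
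$$
\frac1Z\int|e^{-ng}-e^{-nf}|\,\dint x\le a\eps+\int_\cE e^{nf/2}\,\dint\mu\le a\eps+4^{2n/3}\mu(\cE)^{1/3}\le a\eps.
$$
In terms of sublevel sets this reads
$$
\int_0^\infty\vol\big(\{g\le s\}\triangle sK\big)\,e^{-ns}\,\dint s\le a\eps\int_0^\infty\vol(sK)\,e^{-ns}\,\dint s.
$$
Thus for some $s>0$ the polytope $P:=s^{-1}\{g\le s\}\subset2K$ satisfies $\Delta_v(K,P)\le a\eps\vol(K)$. It has at most $4N+10^n$ facets, and the proof is complete.\hfill$\Box$

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

\subsection{Preliminaries}

The body is built from a bilinear map, which is supplied by a standard net argument.

\begin{lem}\label{lem:bilinear}
There is an absolute integer $k_0\ge1$ such that for all $m\ge1$ and $k\ge k_0m$ there is a bilinear map $\Theta:\RR^m\times\RR^m\to\RR^k$ with
$$
\tfrac12|y||u|\le|\Theta(y,u)|\le2|y||u|,\qquad y,u\in\RR^m.
$$
\end{lem}
\begin{proof}
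Let the coefficients of $\Theta$ be independent centred Gaussian variables of variance $1/k$. For unit vectors $y,u$ the variable $k|\Theta(y,u)|^2$ is chi-squared with $k$ degrees of freedom, so $|\Theta(y,u)|\in[0.9,1.1]$ with probability at least $1-2e^{-ck}$. The unit sphere of $\RR^m$ has a $0.1$-net with at most $21^m$ points. If $k_0$ is large, some realization satisfies the bounds for all pairs from the net. Its norm obeys $\|\Theta\|\le1.1+0.2\|\Theta\|$, so $\|\Theta\|\le1.4$, and then $|\Theta(y,u)|\ge0.9-0.2\cdot1.4\ge1/2$ for all unit vectors.
\end{proof}

Put $m:=\lfloor n/(k_0+2)\rfloor$ and $k:=n-2m$. We choose $n_0$ such that $m\ge400$ and $m\ge n/(k_0+3)$. Points of $\RR^n$ are written as $x=(y,u,v)\in\RR^m\times\RR^m\times\RR^k$, and $B_y:=n^{-1/2}\Theta(y,\cdot)$ is regarded as a $k\times m$ matrix. It is linear in $y$, and $\|B_y\|\le2|y|/\sqrt n$. Finally, we set
$$
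\eta:=\eps^{1/5},\qquad s:=\eta^2\sqrt n,\qquad\sigma:=\frac{n^{-1/4}}{100}.
$$
The constant $\eps_0$ will be decreased finitely many times in what follows.

\subsection{The construction of the body}

Define
$$
F(y,u,v):=|y|^2+\eta\,|u-B_y^\top v|^2+(42\eta)^2|v|^2.
$$
This function is convex on $3\sqrt n\,\BBn$. Indeed, on this ball $|u-B_y^\top v|\le21\sqrt n$, and the second derivative of $u-B_y^\top v$ in a direction $(\dot y,\dot u,\dot v)$ is $-2B_{\dot y}^\top\dot v$, of length at most $4|\dot y||\dot v|/\sqrt n$. So half the second derivative of $F$ in this direction is at least
$$
|\dot y|^2-84\eta|\dot y||\dot v|+(42\eta)^2|\dot v|^2\ge0.
$$

On the same ball $F$ is $a\sqrt n$-Lipschitz, and we extend this restriction to $\RR^n$ with the same Lipschitz constant. By the Gaussian Poincar\'e inequality the extension has variance at most $an$. Since $\gamma_n(2\sqrt n\,\BBn)\ge3/4$, Chebyshev's inequality provides an interval of length $a\sqrt n$ which contains $F(x)$ for all $x$ in a subset of $2\sqrt n\,\BBn$ of measure at least $1/2$. Cutting it into pieces of length $s$, we find $r\in\RR$ such that
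\begin{equation}\label{eq:S}
S:=\{x\in2\sqrt n\,\BBn:r-s\le F(x)\le r\}\qquad\text{satisfies}\qquad\gamma_n(S)\ge c\eta^2.
\end{equation}
Our convex body is
$$
K:=\{x\in3\sqrt n\,\BBn:F(x)\le r+10^4s\}.
$$
From now on we fix a polyhedron
$$
P=\{x:\langle w_j,x\rangle\le b_j\text{ for }j=1,\dots,N\},\qquad w_j\ne0,
$$
with $\Delta_\gamma(K,P)\le\eps$. We denote by $\alpha_j\in\RR^m$ and $\beta_j\in\RR^k$ the $u$- and the $v$-component of $w_j$.

\subsection{Two random displacements}

Let $G$ and $G'$ be standard Gaussian vectors in $\RR^k$ and $\RR^m$. For $x=(y,u,v)$ we put
$$
U:=\sigma\,(0,B_y^\top G,G)\qquad\text{and}\qquad U':=\lambda\sigma\,(0,G',0),\qquad\lambda:=a_1\sqrt\eta.
$$
Here $a_1$ is an absolute constant, chosen such that $\eta\lambda^2\sigma^2m/2>(10^4+1)s$, and $\eps_0$ is so small that $\lambda\le1$. The displacement $U$ runs along the axis of the section through $x$, whereas the shorter displacement $U'$ is transversal to it. Below, a statement with $\pm$ inside a probability is meant to hold for both signs simultaneously.

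\begin{lem}\label{lem:displace}
There is a set $S'\subset S$ with $\gamma_n(S')\ge c\eta^2$ such that, for all $x\in S'$,
$$
\PP(x\pm U\in P)\ge0.96\qquad\text{and}\qquad\PP(x\pm U'\in P)\le0.04.
$$
\end{lem}
\begin{proof}
Let $x\in S$, so that $\|B_y\|\le4$ and $|v|\le2\sqrt n$. Adding $\pm U$ changes neither $y$ nor $u-B_y^\top v$. Hence
$$
\EE\max_\pm|F(x\pm U)-F(x)|\le(42\eta)^2\big(4\sigma\sqrt n+\sigma^2n\big)\le100s.
$$
Also $\EE|U|^2\le17\sigma^2n\le n/100$. By Markov's inequality, $\PP(x\pm U\in K)\ge0.98$. On the other hand,
$$
\tfrac12\big(F(x+U')+F(x-U')\big)=F(x)+\eta\lambda^2\sigma^2|G'|^2,
$$
which exceeds $r+10^4s$ as soon as $|G'|^2\ge m/2$. By Chebyshev's inequality, $\PP(x\pm U'\in K)\le8/m\le0.02$.

To pass from $K$ to $P$, let $x$ be distributed according to $\gamma_n$, independently of $G$ and $G'$. Given $y$ with $|y|\le2\sqrt n$, the $(u,v)$-component of each of the four points $x\pm U$, $x\pm U'$ is centred Gaussian, with covariance $\mathrm{Id}+\Sigma$ for some $0\le\Sigma\le17\sigma^2\,\mathrm{Id}$. Its density with respect to the standard Gaussian measure has squared $L^2$-norm
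$$
\det(\mathrm{Id}-\Sigma^2)^{-1/2}\le(1-289\sigma^4)^{-n/2}\le2.
$$
By the Cauchy--Schwarz inequality, for each of the four points the probability that it lies in $K\triangle P$ while $x\in S$ is at most $\sqrt{2\eps}$. For fixed $x$, let $\theta(x)$ be the probability that at least one of the four points lies in $K\triangle P$. Then $\int_S\theta\,\dint\gamma_n\le4\sqrt{2\eps}$. The set $S':=\{x\in S:\theta(x)\le0.02\}$ has the two required properties, and
$$
\gamma_n(S')\ge\gamma_n(S)-300\,\eta^{5/2}.
$$
For small $\eps_0$ the claim follows from \eqref{eq:S}.
\end{proof}

\subsection{The exceptional sections}

Put $\delta:=2a_0\lambda$ with $a_0$ from Proposition \ref{prop:gauss}, and assume that $\delta\le1/12$. We call $y\in\RR^m$ \emph{exceptional} if $|y|\le2\sqrt n$ and if, for some $i,j\le N$, the linear span of $(\alpha_i,\beta_i)$ and $(\alpha_j,\beta_j)$ contains a vector $(\alpha,\beta)$ with
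$$
|B_y\alpha+\beta|<\delta|\alpha|.
$$
This notion does not involve the offsets $b_j$.

\begin{lem}\label{lem:exceptional}
If $x=(y,u,v)\in S'$ and $x\notin\partial P$, then $y$ is exceptional.
\end{lem}
\begin{proof}
With positive probability $x$ is the midpoint of two points of $P$. So $x$ is an interior point of $P$, and $d_j:=b_j-\langle w_j,x\rangle>0$ for all $j$. Consider the seminorm $\|h\|:=\max_j|\langle w_j,h\rangle|/d_j$. Both of the points $x\pm h$ lie in $P$ if and only if $\|h\|\le1$. Lemma \ref{lem:displace} and Proposition \ref{prop:gauss}(i) therefore give
\begin{equation}\label{eq:norms}
\EE\|U\|\le a_0\qquad\text{and}\qquad\EE\|U'\|\ge0.96.
\end{equation}
With $A:=\{\pm(\alpha_j,\beta_j)/d_j:j\le N\}$ we can write
$$
\|U\|=\sigma\max_{(\alpha,\beta)\in A}\langle B_y\alpha+\beta,G\rangle,\qquad\|U'\|=\lambda\sigma\max_{(\alpha,\beta)\in A}\langle\alpha,G'\rangle.
$$
Suppose that $y$ is not exceptional. Then $|B_y(\alpha-\alpha')+\beta-\beta'|\ge\delta|\alpha-\alpha'|$ for all $(\alpha,\beta),(\alpha',\beta')\in A$. By Proposition \ref{prop:gauss}(ii) we obtain $\EE\|U\|\ge(\delta/\lambda)\,\EE\|U'\|=2a_0\,\EE\|U'\|$, which contradicts \eqref{eq:norms}.
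\end{proof}

\begin{lem}\label{lem:rare}
The set of exceptional points has $\gamma_m$-measure at most $N^2(a\delta)^{m-1}$.
\end{lem}
\begin{proof}
There are at most $N^2$ spans to consider, each of dimension at most $2$. In the unit sphere of each non-zero span we fix a $\delta$-net with at most $8/\delta$ points. If $y$ is exceptional, the corresponding vector may be taken of length one. Since $\|B_y\|\le4$, a nearest net point $(\alpha,\beta)$ satisfies
\begin{equation}\label{eq:net}
|B_y\alpha+\beta|\le6\delta.
\end{equation}
Moreover, $1\le|\alpha|+|\beta|\le5|\alpha|+6\delta$, so that $|\alpha|\ge1/10$. Now fix a net point with $|\alpha|\ge1/10$. If both $y$ and $y'$ satisfy \eqref{eq:net}, then by Lemma \ref{lem:bilinear},
$$
12\delta\ge|B_{y-y'}\alpha|\ge\frac{|y-y'|}{20\sqrt n}.
$$
So the solutions of \eqref{eq:net} lie in a ball of radius $240\delta\sqrt n$. Its $\gamma_m$-measure is at most $(2\pi)^{-m/2}\kappa_m(240\delta\sqrt n)^m\le(a\delta)^m$, because $n\le(k_0+3)m$. Summation over the at most $8N^2/\delta$ net points proves the lemma.
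\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:lower}}

Since $\gamma_n(\partial P)=0$, Lemmas \ref{lem:displace}, \ref{lem:exceptional} and \ref{lem:rare} show that
$$
c\eta^2\le\gamma_n(S')\le N^2(a\delta)^{m-1}.
$$
Recall that $\delta$ is an absolute multiple of $\sqrt\eta$. If $\eps_0$ is small enough, then $a\delta\le\eta^{1/3}$ and $c\ge\eta$. As $m\ge400$, we conclude that $N^2\ge\eta^{3-(m-1)/3}\ge\eta^{-m/4}$. With $\eta=\eps^{1/5}$ and $m\ge n/(k_0+3)$ this becomes
$$
N\ge\Big(\frac1\eps\Big)^{\frac{n}{40(k_0+3)}},
$$
and Theorem \ref{thm:lower} is proved.\hfill$\Box$

\end{document}
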